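\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Unique continuation in composite materials]{On unique continuation for elliptic equations arising from composite materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a three-ball inequality for $\dv(A\nabla u)=0$ in any dimension, where the matrix $A$ is piecewise Lipschitz and jumps across finitely many $C^{1,1}$ interfaces. The interfaces may touch along arbitrary sets, and the constants are independent of the distances between them. For scalar $A$, we obtain every exponent below Hadamard's, a doubling inequality, and strong unique continuation, including at points of contact. As a consequence, the heat equation in such a medium is null controllable, with a cost that stays bounded as inclusions come into contact.
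\end{abstract}
\maketitle

\section{Introduction}

This article concerns the operator $Lu:=\dv(A(x)\nabla u)$ in $\bR^d$, $d\ge2$, and the solutions of
\begin{equation}\label{eq}
|Lu|\le K(|u|+|\nabla u|),
\end{equation}
where $K\ge1$ and $A$ has the following structure. Let $h_1\le\dots\le h_m$ be $C^{1,1}$ functions on $\bR^{d-1}$ with $|\nabla h_j|,|\nabla^2h_j|\le K$. Set $h_0=-\infty$, $h_{m+1}=\infty$, and
$$
\rho_j(x)=x_d-h_j(x'),\qquad \Gamma_j=\{\rho_j=0\},\qquad D_j=\{h_j(x')<x_d<h_{j+1}(x')\}.
$$
We assume that $A=A_j$ in $D_j$, where each $A_j$ is a real symmetric matrix function on $\bR^d$ with $K^{-1}I\le A_j\le KI$ and $|\nabla A_j|\le K$. The class of such coefficients with at most $m$ interfaces is denoted by $\cA$. We call $A$ \emph{scalar} if each $A_j$ is a multiple of $I$. This is the local picture of a composite with finitely many $C^{1,1}$ inclusions, $A$ being the conductivity and $u$ the potential. No lower bound is imposed on $h_{j+1}-h_j$. Thus $\cA$ includes touching balls, fibers in contact along a line, and arbitrarily thin coatings.

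The regularity of solutions is known to be insensitive to the distances between interfaces. Bonnetier and Vogelius \cite{BV} bounded the gradient for two touching disks. Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} obtained gradient estimates independent of the distances for general geometries, and Dong and Zhang \cite{DZ} proved Schauder estimates of all orders for touching disks. See \cite{DY} for a recent survey.

Much less is known about unique continuation. Three-ball and doubling inequalities hold for Lipschitz coefficients \cite{GL,Ho}. In the plane, strong unique continuation holds for measurable coefficients \cite{Al}, but for $d\ge3$ even weak unique continuation can fail for H\"older coefficients \cite{Pl,Mi}. For a jump across one interface, Doubova, Osses, and Puel \cite{DOP} proved a Carleman estimate under a sign condition on the jump. Le Rousseau and Robbiano \cite{LR10,LR11} removed this condition and established null controllability of the heat equation. Matrix coefficients were treated by Le Rousseau and Lerner \cite{LL}, and piecewise Lipschitz coefficients with a $C^{1,1}$ interface by Di Cristo, Francini, Lin, Vessella, and Wang \cite{DFLVW}. Propagation of smallness was derived in \cite{FLVW,CW}, and a doubling inequality for a scalar jump in \cite{DFV}. Stratified media and a reduced model of a thin layer were studied in \cite{BDL} and \cite{LLR}.

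The estimates for curved interfaces in these papers cross one interface at a time, so their constants depend on the separation. At a fixed scale, one can go around an isolated contact point and use the maximum principle. This does not work for a line of contact or a thin coating, nor uniformly at small scales. To our knowledge, the following question has remained open: does the theorem of Li and Vogelius have a counterpart for unique continuation?

Our first theorem gives a positive answer. We write $\|u\|_r=\|u\|_{L^2(B_r)}$.

\begin{theorem}\label{thm1}
Let $A\in\cA$ and $0<r_1<r_2<r_3\le1$. Every solution of \eqref{eq} in $B_{r_3}$ satisfies
\begin{equation}\label{three}
\|u\|_{r_2}\le C\|u\|_{r_1}^{\theta}\|u\|_{r_3}^{1-\theta},
\end{equation}
where $C>0$ and $\theta\in(0,1)$ depend only on $d$, $m$, $K$, $r_1/r_3$, and $r_2/r_3$.
\end{theorem}

One step of the proof is related to the method of Dong and Zhang \cite{DZ}. They transform two touching disks into a medium of three parallel strips, whose Green's function is a series of repeated reflections. The series is geometric, with ratio equal to the product of the two reflection coefficients. We reach parallel strips by a dilation in place of their inversion, and we sum the reflections at \emph{complex} tangential frequencies, which is what an exponential weight produces. The series still converges, whatever the widths of the strips. This gives a Liouville theorem for weights with a convex corner (Lemma \ref{liouville}).

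By compactness, the Liouville theorem controls the weighted solution within one wavelength of the interfaces. Elsewhere we use the classical Carleman argument and a multiplier of Morawetz type \cite{Mo}. The result is a Carleman estimate that is uniform in $\cA$ (Proposition \ref{carleman}). Weights whose slope jumps at an interface go back to \cite{DOP,LR10,LL}.

One may also ask whether a solution can vanish to infinite order at a contact point. For scalar coefficients the reflection series converges at every frequency that matters, so the corners of the weight can be arbitrarily small. This leads to our second theorem. Let
$$
N(r)=\log\big(\|u\|_r/\|u\|_{r/2}\big).
$$

\begin{theorem}\label{thm2}
Let $A\in\cA$ be scalar.

\textup{(i)} Inequality \eqref{three} holds for every $0<\theta<\log(r_3/r_2)/\log(r_3/r_1)$, with $C$ depending also on $\theta$.

\textup{(ii)} If $u\not\equiv0$ solves \eqref{eq} in $B_1$, then for every $\varepsilon>0$,
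$$
N(r)\le C(d,m,K,\varepsilon)\,(1+N(1))^{1+\varepsilon}\quad\text{for all }0<r\le1.
$$
In particular, $u$ cannot vanish to infinite order at any point of $B_1$.
\end{theorem}

Harmonic polynomials show that no larger exponent is possible in (i), even for the Laplacian. Part (i) implies that $N(r)$ grows more slowly than any power of $1/r$. Outside a controlled number of scales, the medium is close to two half-spaces, and we show that $N$ essentially stops growing there. Related approximation arguments for doubling indices appear in homogenization \cite{LS,KZZ}.

Combining Theorem \ref{thm1} with the method of Lebeau and Robbiano \cite{LeR}, we obtain a result for the heat equation.

\begin{corollary}\label{cor}
Let $\Omega\subset\bR^d$ be a bounded connected $C^{1,1}$ domain, $\omega\subset\Omega$ a ball, and $r_0>0$. Suppose that $|\nabla A|\le K$ within distance $r_0$ of $\partial\Omega$, and that in each set $\Omega\cap B_{r_0}(x)$ the matrix $A$ agrees, after a rigid motion, with a member of $\cA$. Let $\mu_j^2$ and $\phi_j$ be the Dirichlet eigenvalues and eigenfunctions of $-L$. Then, for $\mu>0$,
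\begin{equation}\label{spec}
\|f\|_{L^2(\Omega)}\le Ce^{C\mu}\|f\|_{L^2(\omega)}\quad\text{for all }f\in\operatorname{span}\{\phi_j:\mu_j\le\mu\}.
\end{equation}
For any $T>0$ and $y_0\in L^2(\Omega)$, there is $v$ with $\|v\|_{L^2((0,T)\times\omega)}\le Ce^{C/T}\|y_0\|_{L^2(\Omega)}$ such that the solution of
$$
\partial_ty-Ly=1_\omega v,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y_0
$$
vanishes at time $T$. The constant $C$ depends only on $d,m,K,r_0,\Omega$, and $\omega$.
\end{corollary}

We do not treat interfaces that cross transversally. We also do not know whether Theorem \ref{thm2}(ii) holds for matrix coefficients, or with $\varepsilon=0$.

Section 2 contains the Liouville theorem and the Carleman estimate. Theorem \ref{thm1} is proved in Section 3, and Theorem \ref{thm2} and Corollary \ref{cor} in Section 4.

\section{Notation and preliminary results}

We write $x=(x',x_d)$, $t_+=\max(t,0)$, $\|u\|_G=\|u\|_{L^2(G)}$, and $\|u\|=\|u\|_{\bR^d}$. A solution of \eqref{eq} is a real function $u\in H^1$ for which the distribution $Lu$ belongs to $L^2$ and satisfies \eqref{eq} a.e. Constants $C,c>0$ depend only on $d,m,K$ and the parameters indicated in each statement. The class $\cA$ and inequality \eqref{eq} are preserved by translations, by the reflection $x_d\mapsto-x_d$, and by the rescaling $u(x)\mapsto u(rx)$ with $r\le1$.

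Besides Caccioppoli's inequality, we use two classical facts.

(a) (Meyers \cite{Me}.) There is $p=p(d,K)>2$ such that, for $r\le1$, solutions of \eqref{eq} in $B_r$ satisfy
$$
\|\nabla u\|_{L^p(B_{r/2})}\le Cr^{-1-d/2+d/p}\|u\|_r .
$$

(b) (\cite{GL,Ho}, with a chain of balls.) Suppose that $|\nabla A|\le K$ in a bounded convex open set $D$. If $G\Subset D$ and $B\subset D$ is a ball, then solutions of \eqref{eq} satisfy $\|u\|_G\le C\|u\|_B^\theta\|u\|_D^{1-\theta}$. Here $C$ and $\theta\in(0,1)$ depend only on $d$, $K$, the diameters of $B$ and $D$, and $\dist(G,\partial D)$.

Since $h_i-h_j$ does not change sign and its Hessian is bounded by $2K$, we have
\begin{equation}\label{tangent}
|\nabla h_i-\nabla h_j|^2\le4K|h_i-h_j|.
\end{equation}
Set $K_0=8(K+2)$ and $K_1=2(K+1)K_0$. For $\eta\in(0,1)$, we say that a scale $r$ is \emph{$\eta$-good at $z$} if $r\le\eta$ and none of the numbers $|\rho_j(z)|$ lies in $(\eta r,K_1r)$.

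\begin{lemma}\label{good}
\textup{(i)} For any $z$ and $R\le1$, there is an $\eta$-good scale at $z$ in $[c(\eta)R,R]$.

\textup{(ii)} Let $r$ be $\eta$-good at $0$, and let $J=\{j:|\rho_j(0)|\le\eta r\}$. The interfaces with $j\notin J$ do not meet $B_{K_0r}$. If $J\ne\emptyset$ and $s=\max_{j\in J}|\rho_j(0)|$, there is $\bn=(\bn',1)$ with $|\bn'|\le K$ such that
\begin{equation}\label{flat}
|\rho_j(x)-\bn\cdot x|\le C(s+|x|^2)\quad\text{for }j\in J,\ x\in\bR^d.
\end{equation}
\end{lemma}

\begin{proof}
The $m+1$ intervals $(\eta r,K_1r)$ with $r=\eta R(\eta/K_1)^i$, $0\le i\le m$, are disjoint. This gives (i). The first claim of (ii) follows from $|\nabla\rho_j|\le K+1$. For the second, take $\bn=\nabla\rho_i(0)$ with any $i\in J$. By \eqref{tangent}, $|\nabla\rho_j(0)-\bn|\le C\sqrt s$ for $j\in J$, and \eqref{flat} follows from Taylor's formula.
\end{proof}

The next lemma is where the reflection series enters.

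\begin{lemma}\label{liouville}
There is $\Lambda_0=\Lambda_0(d,m,K)$ with the following property. Let $A=A(y_d)$ be a symmetric step function with at most $m$ jumps and $K^{-1}I\le A\le KI$. Let
$$
\phi(y)=b\cdot y'+\max(p_-y_d,\,p_+y_d),\qquad b\in\bR^{d-1},\quad p_-<p_+.
$$
Assume that either $A$ is scalar or $p_+\ge\Lambda_0(|b|+|p_-|)$. If $u\in H^1_{\rm loc}(\bR^d)$ satisfies $\dv(A\nabla u)=0$ and $\int(1+|y|)^{-l}e^{2\phi}u^2<\infty$ for some $l\ge0$, then $u=0$.
\end{lemma}

\begin{proof}
We may assume that $p_+>0$. This is automatic in the second case, and in the scalar case it can be achieved by reflecting $y_d$. Write $s=y_d$, and choose $s_-<0<s_+$ so that all jumps lie in $(s_-+1,s_+-1)$.

By Caccioppoli's inequality, $\nabla u$ satisfies the same weighted bound as $u$. Let $F_1(s)$ and $F_2(s)$ be the Fourier transforms in $y'$ of $e^{b\cdot y'}u$ and $e^{b\cdot y'}(A\nabla u)_d$, which are distributions in $\xi\in\bR^{d-1}$. Put $\zeta=\xi+\ri b$. In each strip, define
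$$
w=-\frac{\ri}{A_{dd}}\sum_{i<d}A_{id}\zeta_i,\qquad
k^2=\frac1{A_{dd}}\sum_{i,j<d}\Big(A_{ij}-\frac{A_{id}A_{jd}}{A_{dd}}\Big)\zeta_i\zeta_j .
$$
The quadratic form in the second formula is real, with eigenvalues in $[K^{-2},K^2]$. The equation says that $F=(F_1,F_2)$ is continuous in $s$ and
\begin{equation}\label{ode}
F_1'=wF_1+A_{dd}^{-1}F_2,\qquad F_2'=A_{dd}k^2F_1+wF_2.
\end{equation}
The matrix of this system is polynomial in $\xi$ and has eigenvalues $w\pm k$. Hence, if $F(s)$ vanishes near a point $\xi_0$ for one $s$, it does so for all $s$.

Outside $(s_-,s_+)$, interior estimates give $|u|+|\nabla u|\le C(1+|y|)^le^{-\phi}$. Thus there is $l'$ such that, for test functions $\vartheta$ supported in a fixed ball,
\begin{equation}\label{growth}
|\langle F(s),\vartheta\rangle|\le C(1+|s|)^le^{-p_\pm s}\|\vartheta\|_{C^{l'}}\quad\text{when }\pm s\ge\pm s_\pm .
\end{equation}
We fix $\xi_0$ and prove that $F$ vanishes near $\xi_0$.

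\textbf{Case 1:} $|\re w|+|\re k|<p_+$ at $\xi_0$ in the top strip. There is $p<p_+$ such that the propagator of \eqref{ode} from $s>s_+$ to $s_+$ is $O(e^{ps})$ in a complex neighborhood of $\xi_0$. By Cauchy's estimates, the same is true of its $\xi$-derivatives. Letting $s\to\infty$ and using \eqref{growth}, we get $F(s_+)=0$ near $\xi_0$.

\textbf{Case 2:} $|\re w|+|\re k|\ge p_+$ at $\xi_0$ in the top strip. We claim that near $\xi_0$, in every strip, there is a smooth choice of $k$ with
\begin{equation}\label{roots}
\re k>|\re w|+\max(0,p_-).
\end{equation}
For scalar $A$ this is clear, since $w=0$ and $k^2=\zeta\cdot\zeta$ in all strips. Otherwise, $p_+\le C(|\xi_0|+|b|)$. For large $\Lambda_0$, it follows that $|b|+|p_-|\le C|\xi|/\Lambda_0$ and $\xi\ne0$ near $\xi_0$. Then $|\re w|\le C|\xi|/\Lambda_0$ and $k=k_0(1+O(\Lambda_0^{-1}))$ with $k_0\in[|\xi|/K,K|\xi|]$, which proves \eqref{roots}.

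In each strip set $\mathcal Z=A_{dd}k$, $P=F_1+F_2/\mathcal Z$, and $Q=F_1-F_2/\mathcal Z$. Then
$$
P'=(w+k)P,\qquad Q'=(w-k)Q.
$$
Let $s\to\infty$ in the first equation and $s\to-\infty$ in the second. By \eqref{growth} and \eqref{roots}, $P=0$ in the top strip and $Q=0$ in the bottom strip.

We now move downward and maintain a relation $P=RQ$, where $R$ is a smooth function of $\xi$ with $|R|<1$. At the top, $R=0$. Descending a distance $\delta$ inside a strip multiplies $R$ by $e^{-2k\delta}$, which does not increase $|R|$. At a jump, denote the upper and lower values by $\pm$, and put $\alpha=(\mathcal Z^+-\mathcal Z^-)/(\mathcal Z^++\mathcal Z^-)$. The continuity of $F$ gives
$$
P^-=\frac{P^+-\alpha Q^+}{1-\alpha},\qquad Q^-=\frac{Q^+-\alpha P^+}{1-\alpha}.
$$
Therefore $P^-=R^-Q^-$, where
\begin{equation}\label{series}
R^-=\frac{R^+-\alpha}{1-\alpha R^+}=-\alpha+(1-\alpha^2)\sum_{n=0}^\infty\alpha^n(R^+)^{n+1}.
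\end{equation}
For three scalar strips, the ratio of the last series is $e^{-2k\delta}$ times the ratio of the image series in \cite{DZ}.

If $A$ is scalar, then $\alpha\in(-1,1)$, and \eqref{series} maps the open unit disk into itself. In the other case, $\alpha=\alpha_0+O(\Lambda_0^{-1})$ with $\alpha_0$ real and $|\alpha_0|\le\alpha_*(K)<1$. Define
$$
t_0=0,\qquad t_{j+1}=\frac12\Big(1+\frac{t_j+\alpha_*}{1+\alpha_*t_j}\Big)<1.
$$
If $\Lambda_0$ is large, then $|R^+|\le t_j$ implies $|R^-|\le t_{j+1}$ for every $j<m$. So in both cases the relation $P=RQ$ reaches the bottom strip. There $Q=0$, hence $P=0$, and $F=0$ near $\xi_0$. The lemma follows.
\end{proof}

We turn to estimates inside one layer. Let $M$ be a symmetric matrix with $K^{-1}I\le M\le KI$ and $|\nabla M|\le K$. For a Lipschitz vector field $Z$, put
$$
\mathcal Q_Z(\xi)=2(M\xi)_i(\partial_iZ_l)\xi_l-(Z_l\partial_lM)\xi\cdot\xi ,
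$$
with summation over repeated indices. For compactly supported $v\in H^2$, Rellich's identity reads
\begin{equation}\label{rellich}
-2\int\dv(M\nabla v)\,Z\cdot\nabla v=\int\Big(\mathcal Q_Z(\nabla v)-(\dv Z)M\nabla v\cdot\nabla v\Big).
\end{equation}
We write $[v]^2=\int(|\nabla v|^2+\tau^2v^2)$.

\begin{lemma}\label{layer}
Let $\cU$ be a ball or an annulus, $\varphi\in C^{1,1}(\overline\cU)$, $Z=M\nabla\varphi$, and $q=Z\cdot\nabla\varphi$. Suppose that there are a Lipschitz function $\beta$ and $c_0>0$ such that $\mu=\beta-\dv Z$ satisfies
\begin{equation}\label{convex}
\mathcal Q_Z(\xi)+\mu M\xi\cdot\xi\ge c_0|\xi|^2,\qquad Z\cdot\nabla q-\mu q\ge c_0\quad\text{a.e. in }\cU.
\end{equation}
Let $v\in H^2$ have compact support in $\cU\cap\{\rho_i>0\}$ or in $\cU\cap\{\rho_i<0\}$. Then, for $\tau\ge\tau_0$,
$$
\tau[v]^2+\tau^4\int(1+\tau|\rho_i|)^{-4}v^2\le C\big\|e^{\tau\varphi}\dv\big(M\nabla(e^{-\tau\varphi}v)\big)\big\|^2 .
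$$
The constants $C$ and $\tau_0$ depend only on $d,K,c_0$ and the norms of $\varphi$ and $\beta$. The bound for $\tau[v]^2$ holds for any $v\in H^2$ with compact support in $\cU$.
\end{lemma}

\begin{proof}
The function inside the last norm is $\mathcal Pv=Sv+Tv+\tau\mu v$, where
$$
Sv=\dv(M\nabla v)+\tau^2qv,\qquad Tv=-2\tau Z\cdot\nabla v-\tau\beta v.
$$
By \eqref{rellich} and integration by parts,
\begin{align*}
\int Sv\,Tv&=\tau\int\Big(\mathcal Q_Z(\nabla v)+\mu M\nabla v\cdot\nabla v+vM\nabla\beta\cdot\nabla v\Big)\\
&\quad+\tau^3\int(Z\cdot\nabla q-\mu q)v^2 .
\end{align*}
For large $\tau$, the right side is at least $c\tau[v]^2$ by \eqref{convex}. Expanding $\|Sv+Tv\|^2$ and absorbing the term $\tau\mu v$, we obtain
\begin{equation}\label{basic}
\|Sv\|^2+\tau[v]^2\le C\|\mathcal Pv\|^2.
\end{equation}

Next, let $\varrho=\pm\rho_i$ be positive on $\supp v$. Set
$$
t=1+\tau\varrho,\qquad X=M\nabla\varrho,\qquad E=X\cdot\nabla\varrho,\qquad Y=-\frac{X}{tE}.
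$$
Both $X$ and $E$ are Lipschitz, and $c\le E\le C$. Define
$$
I_0=\tau^2\int t^{-4}Ev^2,\qquad I_1=\int t^{-2}E^{-1}(X\cdot\nabla v)^2,\qquad I_2=\tau\int t^{-3}v\,X\cdot\nabla v.
$$
Integration by parts gives $I_2=\frac32I_0+O(\tau\|v\|^2)$, while $I_2\le\sqrt{I_0I_1}\le\frac34I_0+\frac13I_1$. Hence $\frac94I_0\le I_1+C\tau\|v\|^2$, and
\begin{equation}\label{hardy}
I_1-I_2\ge\tfrac15(I_0+I_1)-C\tau\|v\|^2.
\end{equation}

On $\supp v$ we have
$$
\dv Y=\tau t^{-2}+O(1),\qquad \mathcal Q_Y(\xi)=2\tau t^{-2}E^{-1}(X\cdot\xi)^2+O(|\xi|^2).
$$
Multiply $-Sv$ by $\mathcal Mv=2Y\cdot\nabla v+\tau t^{-2}v$, and apply \eqref{rellich} with the field $Y$. The terms $\tau t^{-2}M\nabla v\cdot\nabla v$ cancel, and so do the terms $\tau^3t^{-2}qv^2$. What remains is
$$
-\int Sv\,\mathcal Mv=2\tau(I_1-I_2)+O([v]^2).
$$
Since $\|\mathcal Mv\|^2\le C(I_0+I_1)$, it follows from \eqref{hardy} and Young's inequality that
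$$
\tau^2(I_0+I_1)\le C\|Sv\|^2+C\tau[v]^2.
$$
Together with \eqref{basic}, this proves the lemma.
\end{proof}

Our weights have the form
\begin{equation}\label{weight}
\varphi=e^{\lambda\psi},\qquad\psi=\psi_0+\sum_j\kappa_j\big[(\rho_j)_+-(\rho_j(0))_+\big].
\end{equation}
We consider two settings.
\begin{itemize}
\item[(S)] $A\in\cA$ is scalar, $\cU=\{r<|x|<1\}$, $\psi_0=-\log|x|$, and $\kappa_j=\epsilon$. Here $r\in(0,1)$ and $\lambda>0$ are arbitrary, and $0<\epsilon\le\epsilon_0(d,m,K,r,\lambda)$.
\item[(M)] $A\in\cA$ is arbitrary, $\cU=B_{K_0}$, $\psi_0=\bn\cdot x-|x'|^2$, and $\kappa_j=\Lambda^j$. Here $\bn=(\bn',1)$ with $|\bn'|\le K$, and $\Lambda\ge2$ and $\lambda$ depend only on $d,m,K$.
\end{itemize}

\begin{proposition}\label{carleman}
The constants $\epsilon_0$ in \textup{(S)} and $\Lambda,\lambda$ in \textup{(M)} can be chosen so that the following holds. Let $u\in H^1$ and $f,g\in L^2$ have compact support in $\cU$ and satisfy $Lu=f+\dv g$. Assume that the restriction of $\dv g$ to $\bigcup_jD_j$ is a function $f_1\in L^2$. Then, for $\tau\ge\tau_0$,
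\begin{equation}\label{carl}
\tau\int e^{2\tau\varphi}\big(|\nabla u|^2+\tau^2u^2\big)\le C\int e^{2\tau\varphi}\big(f^2+f_1^2+\tau^2|g|^2\big).
\end{equation}
The constants $C$ and $\tau_0$ depend only on $d,m,K$, and in case \textup{(S)} on $r,\lambda,\epsilon$.
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the integral on the right of \eqref{carl}. Set
$$
W=e^{2\tau\varphi}(|\nabla u|^2+\tau^2u^2),\qquad\rho=\min_j|\rho_j|,\qquad\Sigma=\{\tau\rho\le1\}.
$$
In case (M), the constant $\Lambda$ is fixed in Step 2, independently of $\lambda$. The constant $\lambda$ is then fixed in Step 1.

\textbf{Step 1: away from the interfaces.} In each layer $D_j$ that meets $\cU$, the function $\psi$ agrees with a function $\psi^{(j)}$ that is bounded in $C^{1,1}(\overline\cU)$. We check \eqref{convex} for $e^{\lambda\psi^{(j)}}$, which we again call $\varphi$.

In case (M), take $M=A_j$. Since $\partial_d\psi^{(j)}\ge1$, the Lipschitz function $E=M\nabla\psi^{(j)}\cdot\nabla\psi^{(j)}$ is at least $K^{-1}$. With $\beta=2\lambda^2\varphi E$, we have
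\begin{gather*}
\mathcal Q_Z(\xi)\ge-C\lambda\varphi|\xi|^2,\qquad\mu=\lambda^2\varphi E+O(\lambda\varphi),\\
Z\cdot\nabla q-\mu q=\lambda^4\varphi^3E^2+O(\lambda^3\varphi^3).
\end{gather*}
Thus \eqref{convex} holds for large $\lambda$.

In case (S), take $M=I$ and $\beta=\Delta|x|^{-\lambda}+\lambda(\lambda+2)|x|^{-\lambda-2}$. For $\varphi=|x|^{-\lambda}$, the two left sides in \eqref{convex} are at least $\lambda^2|x|^{-\lambda-2}|\xi|^2$ and $\lambda^2|x|^{-\lambda-2}q$. Since $\psi^{(j)}-\psi_0=O(\epsilon)$ in $C^{1,1}$, condition \eqref{convex} persists for small $\epsilon$.

Let $\chi=\prod_i\chi_0(\tau|\rho_i|)$, where $\chi_0$ is smooth, vanishes on $[0,\frac12]$, and equals $1$ on $[1,\infty)$. By interior regularity, $u_j=\chi u1_{D_j}\in H^2$. In both cases,
$$
|\dv(M\nabla u_j)|\le C(|f|+|f_1|+|\nabla u|)+C\tau1_\Sigma(|\nabla u|+\tau|u|).
$$
The support of $u_j$ lies on one side of each $\Gamma_i$. We apply Lemma \ref{layer} to $v=e^{\tau\varphi}u_j$ for all $i$ and $j$, sum, and add the integrals over $\Sigma$. After absorbing $C\int W$, we get
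\begin{equation}\label{away}
\tau\int W+\tau^4\int(1+\tau\rho)^{-4}e^{2\tau\varphi}u^2\le C_1\Big(\mathcal F+\tau^2\int_\Sigma W\Big).
\end{equation}

\textbf{Step 2: near the interfaces.} We claim that for every $\eta>0$ there is $R\ge1$, uniform in $\cA$, such that for all $\tau\ge R$ and $z\in\Sigma$,
\begin{equation}\label{near}
\begin{split}
\tau^2\int_{B_{1/\tau}(z)}W&\le\eta\tau^4\int(1+\tau|x-z|)^{-d-5}e^{2\tau\varphi}u^2\,dx\\
&\quad+R\int_{B_{R/\tau}(z)}e^{2\tau\varphi}(f^2+\tau^2|g|^2).
\end{split}
\end{equation}
Suppose not. For each $n$, inequality \eqref{near} with $R=n$ fails for some coefficient, weight, functions, $\tau_n\ge n$, and $z_n$. Necessarily $\dist(z_n,\cU)\le1/\tau_n$. We suppress the dependence of $A$, $\rho_j$, and $\varphi$ on $n$, and pass to subsequences freely. In the variable $y=\tau_n(x-z_n)$, put
$$
A_n(y)=A(x),\qquad\phi_n(y)=\tau_n\big(\varphi(x)-\varphi(z_n)\big).
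$$
After normalization, we obtain solutions of $\dv(A_n\nabla u_n)=f_n+\dv g_n$ with
\begin{gather*}
\int_{B_1}e^{2\phi_n}(|\nabla u_n|^2+u_n^2)=1,\qquad\int(1+|y|)^{-d-5}e^{2\phi_n}u_n^2\le\frac1\eta,\\
\int_{B_n}e^{2\phi_n}(f_n^2+|g_n|^2)\le\frac1n .
\end{gather*}
The $\phi_n$ are uniformly Lipschitz on bounded sets and vanish at $0$. By Caccioppoli's inequality, $u_n\to u_\infty$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The same inequality gives $\|u_n\|_{B_2}\ge c$, so $u_\infty\ne0$.

Let $c_j=\lim\tau_n\rho_j(z_n)\in[-\infty,\infty]$, and let $J$ be the set of $j$ for which $c_j$ is finite. Since $z_n\in\Sigma$, this set is nonempty. It consists of consecutive indices, and we put $j_0=\min J$. By \eqref{tangent}, the vectors $\nabla\rho_j(z_n)$, $j\in J$, have a common limit $\bn_\infty$, with $|\bn_\infty|\ge1$. Hence, locally uniformly in $y$,
$$
\tau_n\rho_j(x)\to c_j+\bn_\infty\cdot y\qquad(j\in J).
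$$
It follows that $A_n$ converges a.e. to a step function $A_\infty$ of $\bn_\infty\cdot y$, and that $\dv(A_\infty\nabla u_\infty)=0$. Moreover, $\phi_n$ converges locally uniformly. Its limit $\phi$ differs by a bounded function from a positive multiple of
$$
G\cdot y+\Big(\sum_{j\in J}\kappa_j\Big)(\bn_\infty\cdot y)_+,\qquad G=\lim_{n\to\infty}\Big(\nabla\psi_0+\sum_{j<j_0}\kappa_j\nabla\rho_j\Big)(z_n).
$$
By Fatou's lemma, $\int(1+|y|)^{-d-5}e^{2\phi}u_\infty^2<\infty$.

Rotate $\bn_\infty$ to the vertical direction. In case (S), $A_\infty$ is scalar and $p_+>p_-$. In case (M), we have $|G|\le C(K)\Lambda^{j_0-1}$. Up to a common positive factor,
$$
|b|+|p_-|\le2|G|,\qquad p_+\ge\Lambda^{j_0}-|G|.
$$
We fix $\Lambda$ so large that this forces $p_+\ge\Lambda_0(|b|+|p_-|)$. In both cases Lemma \ref{liouville} gives $u_\infty=0$. This contradiction proves \eqref{near}.

\textbf{Step 3.} Integrate \eqref{near} over $\Sigma$ with respect to $\tau^d\,dz$. For $x\in\Sigma$ we have $|\Sigma\cap B_{1/\tau}(x)|\ge c\tau^{-d}$. For any $x$ and any $z\in\Sigma$, we have $1+\tau\rho(x)\le C(1+\tau|x-z|)$. Therefore
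$$
\tau^2\int_\Sigma W\le C_2\eta\,\tau^4\int(1+\tau\rho)^{-4}e^{2\tau\varphi}u^2+CR^{d+1}\mathcal F,
$$
where $C_2$ is independent of $\eta$. Choosing $\eta=1/(2C_1C_2)$ and substituting into \eqref{away}, we obtain \eqref{carl}.
\end{proof}

We will use the proposition in the following form. Let $u$ solve \eqref{eq} in $\cU$, and let $\chi\in C_c^\infty(\cU)$. Then $L(\chi u)=f+\dv g$, with $f=\chi Lu+A\nabla\chi\cdot\nabla u$ and $g=uA\nabla\chi$. For large $\tau$, the contribution of $\chi Lu$ is absorbed, apart from a term supported in $\supp\nabla\chi$. Thus
\begin{equation}\label{cut}
\int e^{2\tau\varphi}\chi^2u^2\le C\int_{\supp\nabla\chi}e^{2\tau\varphi}(u^2+|\nabla u|^2),
\end{equation}
where $C$ also depends on $\|\chi\|_{C^2}$.

\section{Proof of Theorem \ref{thm1}}

We first cross all the interfaces at a good scale in a single step.

\begin{lemma}\label{cross}
There are $\eta,c_1,\theta\in(0,1)$, depending only on $d,m,K$, with the following property. Let $r$ be $\eta$-good at $z$, and let $B\subset B_r(z)$ be a ball of radius $r/2$. Then every solution of \eqref{eq} in $B_{K_0r}(z)$ satisfies
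$$
\|u\|_{B_{c_1r}(z)}\le C\|u\|_B^\theta\|u\|_{B_{K_0r}(z)}^{1-\theta}.
$$
\end{lemma}

\begin{proof}
Translate and rescale so that $z=0$ and $r=1$, and normalize $\|u\|_{K_0}=1$. Discard the interfaces with $j\notin J$ in Lemma \ref{good}, which does not change $A$ in $B_{K_0}$. If none remains, the claim is (b). Otherwise, \eqref{flat} shows that the remaining ones satisfy
$$
|\rho_j-\ell|\le C\eta\quad\text{in }B_{K_0},\qquad\text{where }\ell(x)=\bn\cdot x .
$$
After reflecting $x_d$ if necessary, $B$ contains a ball of radius $1/8$ on which $\ell\ge1/4$.

Take the weight (M) with this $\bn$. Put $\bar\kappa=\sum\kappa_j$ and $\delta=1/(20+20m\Lambda^m)$. Choose $\eta$ so small that, in $B_{K_0}$, all interfaces lie in $\{|\ell|\le\delta/4\}$ and
$$
\big|\psi-\big(\ell+\bar\kappa\ell_+-|x'|^2\big)\big|\le0.1.
$$
Then $A$ is Lipschitz in the convex set $B_{K_0}\cap\{\ell>\delta/4\}$. By (b),
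\begin{equation}\label{top}
\|u\|_G\le C\|u\|_B^{\theta_1},\qquad G=\{|x'|\le2,\ \delta/2\le\ell\le1\},
\end{equation}
for some $\theta_1\in(0,1)$.

Let $\chi$ be supported in $\{|x'|<1,\,-1<\ell<2\delta\}$ and equal to $1$ on $\{|x'|\le0.9,\,-0.9\le\ell\le\delta\}$. At each point of $\supp\nabla\chi$, either $\ell\ge\delta$ or $\psi\le-0.6$. On $B_{c_1}$, with $c_1=\delta/(K+1)$, we have $\chi=1$ and $\psi\ge-0.2$. Therefore \eqref{cut} and Caccioppoli's inequality give
$$
\|u\|_{c_1}\le Ce^{C\tau}\|u\|_G+Ce^{-c\tau}\quad\text{for all }\tau\ge\tau_0.
$$
We optimize in $\tau$ and use \eqref{top} to conclude.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By scaling, we may assume that $r_3=1$ and $\|u\|_1=1$. Put $R_0=\min\{r_1,(1-r_2)/K_0\}$. Let $R\in[r_1,r_2]$ and $z\in\partial B_R$. By Lemma \ref{good}, there is an $\eta$-good scale $r\in[cR_0,R_0]$ at $z$. The ball $B_{K_0r}(z)$ lies in $B_1$, and $B_R\cap B_r(z)$ contains a ball of radius $r/2$. Lemma \ref{cross} yields
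$$
\|u\|_{B_{2\sigma}(z)}\le C\|u\|_R^\theta,\qquad\text{where }\sigma=cc_1R_0/2 .
$$
A bounded number of these balls covers $B_{R+\sigma}\setminus B_R$. Hence $\|u\|_{R+\sigma}\le C\|u\|_R^\theta$. Starting from $R=r_1$, we pass $r_2$ after at most $1+1/\sigma$ steps, and \eqref{three} follows.
\end{proof}

\section{Scalar coefficients and the heat equation}

In the first two subsections, $A=aI$ is scalar.

\subsection{Hadamard's exponent}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
We may assume that $r_3=1$. Let $\sigma>0$ be so small that $e^{-2\sigma}>\max(1/2,r_2)$ and $4\sigma<\log(1/r_2)$. Take the weight (S) in $\cU=\{r_1/2<|x|<1\}$. Choosing first $\lambda$ and then $\epsilon$ small, we can arrange that
$$
\big|\lambda^{-1}(\varphi-1)+\log|x|\big|\le\sigma\quad\text{in }\cU.
$$
Let $\chi$ be supported in $\{e^{-2\sigma}r_1<|x|<e^{-\sigma}\}$ and equal to $1$ for $e^{-\sigma}r_1\le|x|\le e^{-2\sigma}$. Apply \eqref{cut} with $\tau/\lambda$ in place of $\tau$, use Caccioppoli's inequality, and add $\|u\|_{r_1}$ to both sides. This gives
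$$
\|u\|_{r_2}\le Ce^{4\sigma\tau}\Big[(r_2/r_1)^\tau\|u\|_{r_1}+r_2^\tau\|u\|_1\Big]\quad\text{for }\tau\ge\tau_1 .
$$
If $\|u\|_{r_1}=0$, let $\tau\to\infty$. Otherwise take $\tau=\tau_1+\log(\|u\|_1/\|u\|_{r_1})/\log(1/r_1)$. We obtain \eqref{three} with
$$
\theta=\frac{\log(1/r_2)-4\sigma}{\log(1/r_1)}.
$$
Since $\sigma$ is arbitrarily small, the proof is complete.
\end{proof}

Let $u\not\equiv0$ solve \eqref{eq} in $B_1$. By Theorem \ref{thm1}, $\|u\|_r>0$ for every $r$, so $N(r)$ is finite. Given $\nu>0$, apply part (i) to the radii $r/4,r/2,r$ with $\theta=1/(1+2^\nu)$. We get $N(r/2)\le2^\nu N(r)+C$, and hence
\begin{equation}\label{slow}
1+N(2^{-i}r)\le C_\nu2^{\nu i}(1+N(r))\quad\text{for }r\le1,\ i\ge0.
\end{equation}

\subsection{The doubling inequality}

The growth allowed by \eqref{slow} does not occur along a run of sufficiently good scales.

\begin{lemma}\label{run}
There are $C_0\ge2$ and $q_0\ge1$, depending only on $d,m,K$, with the following property. Let $n\ge1$ and $\eta\le(C_0n)^{-q_0}$. Suppose that the scales $r_+,r_+/2,r_+/4,\dots,r_*$ are all $\eta$-good at $0$, and that $N(r_+)\le n$. Then $1+N(r)\le C_0n$ at each of these scales.
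\end{lemma}

\begin{proof}
The set $J$ of Lemma \ref{good} is the same for consecutive good scales. Hence $s\le\eta r_*$, where $s=0$ if $J=\emptyset$. Put $\varpi(r)=r+s/r$.

By \eqref{flat}, there is a function $a^0\in[K^{-1},K]$, constant on each side of a hyperplane through $0$, with the following property. For $r_*/2\le r\le r_+$, we have $|a-a^0|\le Kr$ in $B_r$ outside a slab of width $Cr\varpi(r)$. With $p$ as in (a) and $\gamma=\frac12-\frac1p$, it follows that
\begin{equation}\label{close}
\|a-a^0\|_{L^{1/\gamma}(B_r)}\le C\big(\varpi(r)r^d\big)^\gamma .
\end{equation}

Choose an even integer $l$ with $2(n+\log K)\le l\le Cn$. Set
$$
\sigma=\frac{\log2}l,\qquad r_k=e^{-k\sigma}r_+,\qquad H_u(r)=\Big(\int_{B_r}a^0u^2\Big)^{1/2},\qquad n_k=\log\frac{H_u(r_k)}{H_u(r_{k+1})}.
$$
The $n_k$ are nonnegative, and $n_0+\dots+n_{l-1}\le n+\log K\le l/2$. So there is $k_0\in[1,l-1]$ with $n_{k_0-1}+n_{k_0}\le1$.

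Let $k\ge1$ and $r_k\ge r_*/2$. Let $v\in u+H_0^1(B_{r_k})$ solve $\dv(a^0\nabla v)=0$. Then
$$
\dv\big(a^0\nabla(u-v)\big)=Lu+\dv\big((a^0-a)\nabla u\big).
$$
Covering $B_{r_k}$ by balls of radius comparable to $\sigma r_k$ and using (a), we find
$$
\|\nabla u\|_{L^p(B_{r_k})}\le C(\sigma r_k)^{-1-d\gamma}\|u\|_{r_{k-1}}.
$$
Note that $1+d\gamma\le d$. The energy estimate, Poincar\'e's and H\"older's inequalities, and \eqref{close} now give
\begin{equation}\label{approx}
H_{u-v}(r_k)\le C\varepsilon_kH_u(r_{k-1}),\qquad\varepsilon_k=\varpi(r_k)^\gamma\sigma^{-d}.
\end{equation}
Summing two geometric series over the admissible $k$, we have
\begin{equation}\label{sum}
\sum_k\varepsilon_k\le C\eta^\gamma\sigma^{-d-1}\le C\eta^\gamma n^{d+1}.
\end{equation}
Take $q_0=(d+1)/\gamma$. Then the right side of \eqref{sum} is as small as we wish if $C_0$ is large.

The function $a^0$ is homogeneous of degree zero. Expand $v$ in the eigenfunctions of $-(a^0)^{-1}\dv(a^0\nabla\,\cdot)$ on the unit sphere, which are orthogonal with respect to the weight $a^0$. This shows that $H_v(r)^2$ is a sum of powers of $r$ with nonnegative coefficients. By the Cauchy--Schwarz inequality,
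$$
H_v(r_{k+1})^2\le H_v(r_k)H_v(r_{k+2}).
$$
Suppose that $n_{k-1},n_k\le2$, and normalize $H_u(r_k)=1$. By \eqref{approx}, $|H_u-H_v|\le C\varepsilon_k$ on $(0,r_k]$. Therefore $H_u(r_{k+2})\ge e^{-2n_k}-C\varepsilon_k$, which gives
$$
n_{k+1}\le n_k+C\varepsilon_k .
$$
By induction and \eqref{sum}, $n_k\le2$ for all $k\ge k_0$ with $r_k\ge r_*/2$. Adding $l$ consecutive terms, we get $N(r)\le2l+\log K\le Cn$ at the scales $r_+/2,\dots,r_*$. The lemma follows after enlarging $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Put $\bar n=1+N(1)$ and $n_*=C_*\bar n^{1+\varepsilon}$, with $C_*\ge1$ to be chosen. Let $\eta=(C_0n_*)^{-q_0}$, and define $\nu$ by $q_0(m+1)\nu=\varepsilon/(1+\varepsilon)$.

A dyadic scale $r\le1$ fails to be $\eta$-good at $0$ only if $r>\eta$ or $|\rho_j(0)|/K_1<r<|\rho_j(0)|/\eta$ for some $j$. Each of these $m+1$ conditions describes at most $\log_2(2K_1/\eta)$ consecutive dyadic scales. Thus the dyadic scales split into at most $m+1$ runs of bad scales and at most $m+1$ runs of good ones.

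We descend from $r=1$. We use \eqref{slow} to cross each bad run and reach the next good scale, and Lemma \ref{run} with $n=1+N(r_+)$ within each good run. As long as $1+N\le n_*$ at the preceding scales, the lemma applies, and we obtain
\begin{align*}
1+N(r)&\le(C_0C_\nu)^{m+1}(4K_1/\eta)^{(m+1)\nu}\,\bar n\\
&=Cn_*^{\varepsilon/(1+\varepsilon)}\bar n=CC_*^{-1/(1+\varepsilon)}n_*,
\end{align*}
where $C$ is independent of $C_*$. For large $C_*$, the right side is at most $n_*$. By induction, the bound holds at all dyadic scales. For $2^{-i-1}<r\le2^{-i}$, we use $N(r)\le N(2^{-i})+N(2^{-i-1})$.

Iterating the bound gives $\|u\|_r\ge cr^\kappa$ for some finite $\kappa$ and some $c>0$ depending on $u$. So $u$ has finite order of vanishing at $0$. By Theorem \ref{thm1} and a chain of balls, $u$ does not vanish identically in any ball of $B_1$. The same argument therefore applies at every point.
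\end{proof}

\subsection{The heat equation}

Here $A$ is again a matrix. We need two more known facts about Lipschitz coefficients.

(c) (\cite{ARRV}.) Let $F$ solve a homogeneous divergence form elliptic equation with Lipschitz coefficients in a half ball $B^+$. Suppose that $F=0$ on the flat face, and let $\epsilon$ be the $L^2$ norm of the normal derivative there. Then, for any ball $B\Subset B^+$,
$$
\|F\|_B\le C\epsilon^\theta\big(\|F\|_{H^1(B^+)}+\epsilon\big)^{1-\theta}.
$$
The constants $C$ and $\theta\in(0,1)$ depend only on $B$, $B^+$, and the bounds for the coefficients.

(d) (\cite{AE,BM}.) Near a point of a $C^{1,1}$ boundary, let $F$ solve such an equation and vanish on the boundary. There is a $C^{1,1}$ flattening after which the odd extension of $F$ again solves such an equation, with controlled ellipticity and Lipschitz constants.

\begin{proof}[Proof of Corollary \ref{cor}]
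Take the $\phi_j$ orthonormal. For $f=\sum_{\mu_j\le\mu}c_j\phi_j$, define, as in \cite{LeR},
$$
F(s,x)=\sum_{\mu_j\le\mu}c_j\frac{\sinh(\mu_js)}{\mu_j}\phi_j(x).
$$
Then $\partial_s^2F+LF=0$ in $\bR\times\Omega$, $F(0,\cdot)=0$, and $\partial_sF(0,\cdot)=f$. The matrix $\operatorname{diag}(1,A)$ is locally of class $\cA$ in dimension $d+1$, with $s$ as a tangential variable. By orthogonality,
\begin{equation}\label{orth}
\|f\|_\Omega\le\sqrt3\,\|F\|_{(0,1)\times\Omega},\qquad
\mathcal E:=\|F\|_{H^1((-3,3)\times\Omega)}+\|f\|_\Omega\le Ce^{C\mu}\|f\|_\Omega .
\end{equation}

At most $m$ Lipschitz graphs meet a small ball in $\omega$. Hence $\omega$ contains a ball of radius $c$ that meets no interface. By (c), we have
$$
\|F\|_B\le C\|f\|_\omega^\theta\,\mathcal E^{1-\theta}
$$
for some ball $B\subset(0,1)\times\omega$ of radius $c'>0$. Theorem \ref{thm1} and a chain of balls give the same estimate, with another $\theta$, on $(-2,2)\times\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$ for any fixed small $\delta$. By (d) and (b), the estimate extends to $(0,1)\times\Omega$. Combining it with \eqref{orth}, we obtain
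$$
\|f\|_\Omega\le Ce^{C\mu}\|f\|_\omega^\theta\|f\|_\Omega^{1-\theta},
$$
which is \eqref{spec}.

Finally, for a positive self-adjoint operator, an inequality of the form \eqref{spec} implies null controllability in any time $T$ with cost $Ce^{C/T}$. The new constant depends only on the constant in \eqref{spec}; see \cite{LeR,Mil}. This completes the proof.
\end{proof}

\end{document}
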